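\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\dc}{d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\p}{\mathfrak p}
\newcommand{\cf}{\mathbf 1}
\newcommand{\al}{\mathrm{al}}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
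\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\title{On Shalika periods and bounded distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interpolation, rationality and boundedness properties of Gehrmann's distributions for cohomological cuspidal representations of GL(2n) with a Shalika model.
For each sign, all values of the distribution are periods of one cohomology class of fixed level.
This also removes the hypothesis of homological integrality.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The distribution that Mazur--Swinnerton-Dyer \cite{MSD} and Manin \cite{Man} attach to an ordinary modular form is bounded for a simple reason: up to units, its values are integrals of one differential form over integral cycles.
We show that this reason suffices for a cuspidal representation $V$ of $\GL_{2n}$ with a Shalika model over a totally real field $F$, in any weight and with any ramification.

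The first $p$-adic $L$-functions for such $V$ are due to Ash--Ginzburg \cite{AG}, for trivial weight and $V$ spherical at $p$.
Their work has been extended in three ways:
\begin{enumerate}[(A)]
\item Gehrmann \cite{Ge} treats all weights and all stabilizations at $p$.
He uses the cohomology of $S_p$-arithmetic groups, the Steinberg module, Borel--Serre duality and Schneider--Stuhler resolutions.
For boundedness he assumes \emph{homological integrality}: a certain locally algebraic representation must have a lattice with a finite resolution by compact inductions.
\item Dimitrov--Januszewski--Raghuram \cite{DJR} need no such lattice.
They start from a $U_\p$-eigenclass of parahoric level and obtain a distribution from a tower of evaluation maps compatible with $U_\p$.
Their interpolation formula is for characters ramified at all $\p\mid p$.
Unramified characters, finite slope and non-spherical representations of parahoric level are treated in \cite{BDGJW}, \cite{BDW} and \cite{DJ}.
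\item Liu--Sun \cite{LS} deduce the nearly ordinary case from a general theory of relative completed cohomology.
\end{enumerate}
The papers in (B) and (C) also relate different critical points, which we do not attempt.
We prove the main theorem of \cite{Ge} in its full generality and without homological integrality.

To state it, fix stabilizations $\Theta_\p$ of $V_\p$ for all $\p\mid p$ (Definition \ref{stab}) and a finite set $\Sigma$ of finite places prime to $p$.
Let $\cG_p$ be the Galois group of the maximal abelian extension of $F$ unramified outside $p\infty$.
The results are:
\begin{itemize}
\item \emph{Interpolation} (Proposition \ref{interpol}).
There is a distribution $\mu_s$ on $\cG_p$, given by period integrals, such that for all finite order characters $\chi$
\begin{equation}\label{def}
\mu_s(\chi)=\prod_{\p\mid p}e(\Theta_\p,\chi_\p,s+1/2)\cdot L_{S_\infty\cup\Sigma}(V\otimes\chi,s+1/2).
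\end{equation}
The factors $e$ are computed for every stabilization in Proposition \ref{local}.
They are the expected ones in the nearly spherical case (Corollary \ref{spherical}).
\item \emph{Rationality} (Corollary \ref{rational}).
Suppose that $V$ is cohomological, that $s+1/2$ is critical and that the data are defined over a number field $\cE$.
Then there are periods $\Omega^\varepsilon\in\C^*$, indexed by the sign characters of $F_\infty^*$, with $\mu_s(\chi)\in\cE(\chi)\Omega^{\chi_\infty}$.
\item \emph{Integrality} (Corollary \ref{integral}).
If in addition the $\Theta_\p$ are weakly ordinary, then $\mu_s$ is a $p$-adic measure.
\end{itemize}

The proof runs as follows.
Characters form a basis of the locally constant functions on $\cG_p$.
So \eqref{def} can serve as the definition of $\mu_s$, and there is no distribution relation to check.
A stabilization provides a vector $\varphi_\Theta$ and a scalar $\alpha$, and everything is read off from the translates of this vector by
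\[
g_m=\begin{pmatrix}p^m1_n&-1_n\\0&1_n\end{pmatrix}.
\]
The local zeta integral of $g_m\varphi_\Theta$ is a Godement--Jacquet integral whose Fourier transform is concentrated near the identity.
One application of the functional equation evaluates it, for ramified and unramified characters alike.
Globally we let $g_m$ move the cycle and keep the differential form fixed.
Then $\alpha^m\mu_s(f)$ is a period of a class that does not depend on $f$ or $m$, and the only growing denominator comes from the action of $g_m^{-1}$ on one vector in a finite-dimensional representation.
No Hecke operators at $p$, trace maps, resolutions or completed cohomology occur.

Several ingredients are borrowed.
Sections supported on the open cell were used by Spie\ss~\cite{Sp} and Gehrmann, and \eqref{translate} below is a form of the identity in Section 2.2 of \cite{Ge}.
The cycles are, up to normalization, those of \cite{AG} and \cite{DJR}, and the weight estimate in Section \ref{proof} appears in different forms in \cite{Ge} and \cite{DJR}.
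Obtaining modified Euler factors as gamma factors from an open orbit is an idea of \cite{LLSS} and \cite{LS}.
Our contribution is to combine these so that the intermediate constructions are not needed.
The results we quote are stated in Sections \ref{prelim} and \ref{cohom}.
Apart from the Godement--Jacquet functional equation, they are the standard facts on Shalika models and cuspidal cohomology that underlie all three approaches above.

\bigskip
\textbf{Notions and Notations}.
Fix embeddings of $\overline\Q$ into $\C$ and $\C_p$, and normalize $\ord_p(p)=1$.
The field $F$ has degree $d$, adeles $\A$, finite adeles $\A^\infty$ and set of real places $S_\infty$.
Put $F_p=F\otimes\Q_p$ and $\cO_p=\cO_F\otimes\Z_p$.
We fix a non-trivial character $\psi$ of $F\backslash\A$ with conductor $\cO_\p$ at each $\p\mid p$.
A subscript on an $L$-function lists the omitted Euler factors.

Let $G=\GL_{2n}$, with center $Z$ and upper triangular Borel subgroup $B$.
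Let $P=HN\supset B$ be the parabolic subgroup with Levi factor $H=\GL_n\times\GL_n$.
We write
\[
(h_1,h_2)=\begin{pmatrix}h_1&0\\0&h_2\end{pmatrix},\quad
u(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\quad
w_n=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\dc(h_1,h_2)=\frac{\det h_1}{\det h_2}.
\]
Thus $g_m=u(-1)(p^m,1)$.
In $G(\A)$ this element is placed at the primes above $p$ only.
The Shalika group $S$ consists of the elements $(h,h)u(X)$, and $\eta\psi$ denotes its character $\eta(\det h)\psi(\tr X)$.
The symbol $\Ind$ means unnormalized smooth induction, and $C^0_c$ means locally constant functions with compact support.

\section{Preliminaries on distributions and zeta integrals}\label{prelim}
\subsection{Distributions and measures}
By class field theory we view functions on $\cG_p$ as functions on $F^*\backslash\A^*$.
A locally constant function $f$ on $\cG_p$ has \emph{level} $m\geq1$ if it is invariant under $1+p^m\cO_p$; this holds for all large $m$.
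It has \emph{sign} $\varepsilon\colon F_\infty^*\to\{\pm1\}$ if $F^*_\infty$ acts on it through $\varepsilon$.
The functions of level $m$ and sign $\varepsilon$ are spanned by the characters among them.

A \emph{distribution} is a linear form on the space of locally constant functions $\cG_p\to\C$.
As in \cite{Ge}, it is a \emph{$p$-adic measure} if its values on $\Z$-valued functions lie in a finitely generated module over a Dedekind subring of the valuation ring of $(\overline\Q,\ord_p)$.

\subsection{Godement--Jacquet integrals}\label{GJ}
Let $\p\mid p$ have uniformizer $\varpi$ and residue cardinality $q$.
Let $dX$ be the Haar measure on $M_n(F_\p)$ for which $M_n(\cO_\p)$ has volume $1$, and put $d^*g=|\det g|^{-n}dg$.
Let $c$ be a finite sum of matrix coefficients of an irreducible smooth representation $\pi'$ of $\GL_n(F_\p)$.
For $\phi\in C_c^0(M_n(F_\p),\C)$ the integral
\[
\mathcal Z(\phi,c,z)=\int_{\GL_n(F_\p)}\phi(g)c(g)|\det g|^{z+(n-1)/2}d^*g
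\]
converges absolutely for $\operatorname{Re}z\gg0$ and is rational in $q^{-z}$.
It satisfies
\begin{equation}\label{fe}
\mathcal Z(\widehat\phi,\check c,1-z)=\gamma(\pi',z)\,\mathcal Z(\phi,c,z),
\end{equation}
where $\widehat\phi(Y)=\int\phi(X)\psi(\tr XY)\,dX$ and $\check c(g)=c(g^{-1})$.
If $\pi'$ is the normalized induction of characters $\xi_i$, its $\gamma$- and $L$-factors are the products of those of the $\xi_i$.
See \cite[\S3]{GJ} for all this.
For a character $\xi$ of conductor $\p^j$, Tate's formulas read
\begin{equation}\label{tate}
\gamma(\xi,z)^{-1}=
\begin{cases}
(1-\xi(\varpi)^{-1}q^{z-1})/(1-\xi(\varpi)q^{-z})&\text{if }j=0,\\
q^{j(z-1)}\tau(\xi)&\text{if }j\geq1,
\end{cases}
\end{equation}
with $\tau(\xi)=\sum_{a\in(\cO_\p/\p^j)^*}\xi(a\varpi^{-j})\psi(-a\varpi^{-j})$.

\subsection{Shalika models}
Throughout, $\eta$ is an idele class character and $V=\otimes_vV_v$ is a cuspidal representation of $G(\A)$ with an $(\eta,\psi)$-Shalika model.
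That is, $V$ has central character $\eta^n$, and the integral of $\Phi\cdot(\eta\psi)^{-1}$ over $Z(\A)S(F)\backslash S(\A)$ is non-zero for some $\Phi\in V$.
Then each $V_v$ has a non-zero functional $\lambda_v\in\Hom_{S(F_v)}(V_v,\eta_v\psi_v)$.
Put
\[
\zeta_v(\varphi,\chi_v,z)=\int_{\GL_n(F_v)}\lambda_v((g,1)\varphi)\,\chi_v(\det g)|\det g|^{z-1/2}d^*g .
\]
Above $p$ we use the measure of Section \ref{GJ}.
At the other finite places $\GL_n(\cO_v)$ has volume $1$.
We quote three facts.
\begin{enumerate}[(S1)]
\item The functional $\lambda_v$ is unique up to a scalar \cite[Theorem A]{CS}.
\item The integral $\zeta_v$ converges for $\operatorname{Re}z\gg0$, and $\zeta_v(\varphi,\chi_v,z)/L(V_v\otimes\chi_v,z)$ is entire.
For finite $v$ this quotient is a polynomial in $q_v^{\pm z}$, and it equals $1$ for some $\varphi$.
For almost all $v$ and unramified $\chi_v$ one can take the spherical vector with $\lambda_v(\varphi)=1$.
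See \cite[Propositions 3.1 and 3.2]{FJ}, \cite[Theorem 3.1]{AGJ} and the summary in \cite[\S2.4]{JST}.
\item For $\Phi\in V$ and $f$ locally constant on $\cG_p$, the integral
\[
\Psi(\Phi,f,z)=\int_{Z(\A)H(F)\backslash H(\A)}\Phi(h)f(\dc(h))\,|{\dc(h)}|^{z-1/2}\eta(\det h_2)^{-1}dh
\]
converges absolutely and is entire in $z$.
There is a constant $c_0\neq0$ such that $\Psi(\otimes_v\varphi_v,\chi,z)=c_0\prod_v\zeta_v(\varphi_v,\chi_v,z)$ for all pure tensors, all characters $\chi$ and $\operatorname{Re}z\gg0$ \cite[Proposition 2.3]{FJ}.
\end{enumerate}

\section{Local distributions}
In this section we work at one finite place and drop it from the notation.
So $F$ is a local field with integers $\cO$, and $G$, $P$, $S$ denote groups of $F$-points.
In Sections \ref{euler} and \ref{nearly} the place divides $p$.

\subsection{Modified Euler factors}\label{euler}
Put $M=M_n(\cO)$ and $K^{(m)}=1+p^mM$ for $m\geq 1$.
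The group $K^{(m)}$ has volume $|p|^{mn^2}$.

\begin{Def}\label{stab}
A stabilization $\Theta=(\pi,\rho,\vartheta)$ of $V$ is given by an irreducible smooth representation $\pi=\pi_1\otimes\pi_2$ of $H$, a vector $0\neq\rho\in\pi$ and a non-zero $G$-map $\vartheta\colon\Ind_P^G\pi\to V$.
We write $\alpha$ for the scalar by which $(1,p)$ acts on $\pi$.
\end{Def}

For $\phi\in C_c^0(M_n(F),\pi)$ there is a unique element of $\Ind_P^G\pi$ that is supported on the open cell $Pw_nN$ and sends $w_nu(X)$ to $\phi(X)$.
Let $[\phi]\in V$ be its image under $\vartheta$.
Multiplying matrices gives
\begin{equation}\label{action}
u(Y)[\phi]=[X\mapsto\phi(X+Y)],\qquad
(h_1,h_2)[\phi]=[X\mapsto\pi(h_2,h_1)\phi(h_1^{-1}Xh_2)].
\end{equation}
For $x\in\pi$, the first formula shows that $f\mapsto\lambda([f\cdot(\psi\circ\tr)\cdot x])$ is a translation invariant functional on $C^0_c(M_n(F),\C)$.
It is therefore a multiple $\ell(x)$ of the Haar integral.
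This defines a linear form $\ell$ on $\pi$ with
\begin{equation}\label{ell}
\lambda([\phi])=\int_{M_n(F)}\ell(\phi(X))\psi(-\tr X)\,dX .
\end{equation}
The second formula gives $\ell\circ\pi(h,h)=\eta(\det h)\ell$.
In particular $\ell(x_1\otimes\cdot)$ is a smooth functional on $\pi_2$ for each $x_1\in\pi_1$.
Hence
\[
c(g)=\ell(\pi(1,g)\rho)
\]
is a finite sum of matrix coefficients of $\pi_2$.

Following \cite{Ge}, put $\delta_\Theta(f)=[X\mapsto f(X)\pi(1,X)\rho]$ for $f\in C^0_c(\GL_n(F),\C)$.
The modified Euler factor at a character $\chi$ of $F^*$ is the integral of $\chi(\det)|\det|^{z-1/2}$ against the distribution $\lambda\circ\delta_\Theta$.
This means
\[
E(\Theta,\chi,z)=\sum_{a\in\GL_n(F)/K^{(m)}}\chi(\det a)|\det a|^{z-1/2}\,\lambda(\delta_\Theta(\cf_{aK^{(m)}}))
\]
for large $m$.
We put $e(\Theta,\chi,z)=E(\Theta,\chi,z)/L(V\otimes\chi,z)$ and
\[
\varphi_\Theta=[\cf_M\cdot\rho].
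\]

\begin{Pro}\label{local}
Let $m\geq1$ be such that $1\times K^{(m)}$ fixes $\rho$ and $\chi$ is trivial on $1+p^m\cO$.
Then the sum above converges absolutely for $\operatorname{Re}z\gg0$, and
\[
E(\Theta,\chi,z)=\alpha^{-m}|p|^{-mn^2}\zeta(g_m\varphi_\Theta,\chi,z)=\frac{\ell(\rho)}{\gamma(\pi_2\otimes\chi,z+n/2)} .
\]
The function $e(\Theta,\chi,z)$ is entire.
\end{Pro}
\begin{proof}
We have $(a,1)g_m=u(-a)(p^ma,1)$ and $a+p^maM=aK^{(m)}$.
So \eqref{action} gives
\begin{equation}\label{translate}
(a,1)g_m\varphi_\Theta=[\cf_{a+p^maM}\cdot\pi(1,p^ma)\rho]=\alpha^m\delta_\Theta(\cf_{aK^{(m)}}).
\end{equation}
This proves the first equality.
By (S2) it also proves convergence and the last assertion.

The character $\psi\circ\tr$ is trivial on $p^maM$ exactly when $a\in p^{-m}M$.
Hence \eqref{ell} yields
\[
\lambda(\delta_\Theta(\cf_{aK^{(m)}}))=|p|^{mn^2}|\det a|^nc(a)\phi_m(a),
\quad\text{where }\phi_m(X)=\cf_{p^{-m}M}(X)\psi(-\tr X).
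\]
Therefore $E(\Theta,\chi,z)=\mathcal Z(\phi_m,c\cdot(\chi\circ\det),z+n/2)$.
Now $\widehat{\phi}_m=|p|^{-mn^2}\cf_{K^{(m)}}$, and $c\cdot(\chi\circ\det)$ is constant on $K^{(m)}$.
So the left side of \eqref{fe} equals $c(1)=\ell(\rho)$.
\end{proof}

\subsection{The nearly spherical case}\label{nearly}
Suppose that $V$ is the normalized induction of $\xi=(\xi_1,\dots,\xi_{2n})$ from $B$, where $\xi_i=\chi'\xi_i^\circ$ with $\chi'$ arbitrary and $\xi_i^\circ$ unramified.
Put $\beta_i=\xi_i^\circ(\varpi)$.
Induction in stages gives $V=\Ind_P^G(\pi_1\otimes\pi_2)$, where $\pi_2\otimes|\det|^{n/2}$ is the normalized induction of $(\xi_{n+1},\dots,\xi_{2n})$.
Let $\rho_i$ span the line in $\pi_i$ on which $\GL_n(\cO)$ acts by $\chi'\circ\det$, and put $\rho=\rho_1\otimes\rho_2$.
The resulting $\Theta$ is the twisted unramified stabilization of \cite{Ge}.

It remains to see that the constant $\ell(\rho)$ is not zero.
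In \cite{Ge} this comes from the analytic continuation of an integral of Ash and Ginzburg.
We use the familiar orbit method instead (compare \cite[\S1]{AG}).

\begin{Lem}\label{nonzero}
If $\xi_i\xi_j\neq\eta$ for all $1\leq i<j\leq n$, then $\ell(\rho)\neq0$.
\end{Lem}
\begin{proof}
The Bruhat decompositions of $B\backslash G/P$ and of $\GL_n(F)$ show that every double coset in $B\backslash G/S$ contains a permutation matrix $y$.
Put $B_y=y^{-1}By$ and $S_y=S\cap B_y$.
Let $\Delta_{B_y}$ and $\Delta_{S_y}$ be the absolute values of the determinants of their adjoint representations.
The double cosets give a finite filtration of $V|_S$ whose graded pieces are compactly induced from the groups $S_y$ \cite{BZ}.
Since $S$ is unimodular, Frobenius reciprocity shows that the piece of $y$ has a non-zero $\eta\psi$-equivariant functional only if
\begin{equation}\label{relevant}
\xi(ygy^{-1})\Delta_{B_y}(g)^{1/2}=\eta\psi(g)\Delta_{S_y}(g)\quad\text{for all }g\in S_y .
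\end{equation}

Assume \eqref{relevant}, and put $a_i=y(n+i)$ and $b_i=y(i)$ for $1\leq i\leq n$.
The algebra $\Lie B_y$ is spanned by the matrix units $E_{kl}$ with $y(k)\leq y(l)$.
If $b_i<a_i$, then $S_y$ contains $1+FE_{i,n+i}$, on which $\eta\psi$ is the only non-trivial character in \eqref{relevant}.
So $a_i<b_i$ for all $i$.

Next take $g=(t,t)$ with $t$ diagonal.
For $i\neq j$ the weight $t_i/t_j$ occurs in $\Lie G$ on $E_{ij}$, $E_{n+i,n+j}$, $E_{i,n+j}$ and $E_{n+i,j}$.
It occurs in $\Lie S$ on $E_{ij}+E_{n+i,n+j}$ and $E_{i,n+j}$.
For $a_i<a_j$ the multiplicities of $(t_i/t_j,\,t_j/t_i)$ are therefore
\[
\begin{array}{c|ccc}
 & b_i<a_j & a_j<b_i<b_j & b_j<b_i\\ \hline
\Lie B_y & (4,0)&(3,1)&(2,2)\\
\Lie S_y & (2,0)&(1,0)&(0,0)
\end{array}
\]
Thus $\Delta_{B_y}(g)^{1/2}=\Delta_{S_y}(g)$, and \eqref{relevant} gives $\xi_{a_i}\xi_{b_i}=\eta$ for all $i$.
By hypothesis all $b_i$ then exceed $n$, so $y\in Hw_n$.

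Since $\lambda\neq0$, some $y$ satisfies \eqref{relevant}, and so $\eta=\chi'^2$ on $\cO^*$.
Since every such $y$ lies in the open cell, $\lambda$ cannot vanish on all $[\phi]$.
So $\ell\neq0$.
As $\pi_1$ is irreducible, the functional $\ell(\rho_1\otimes\cdot)$ on $\pi_2$ is non-zero.
It transforms under $\GL_n(\cO)$ by $(\eta\chi'^{-1})\circ\det=\chi'\circ\det$, so it does not vanish on $\rho_2$.
\end{proof}

\begin{Cor}\label{spherical}
Assume the hypothesis of Lemma \ref{nonzero}, and let $\theta=\chi'\chi$ have conductor $\p^j$.
Then $e(\Theta,\chi,s+1/2)$ is the non-zero constant $\ell(\rho)$ times
\[
\begin{cases}
\prod_{i=1}^n\bigl(1-\beta_i\theta(\varpi)q^{-s-1/2}\bigr)\bigl(1-\beta_{n+i}^{-1}\theta(\varpi)^{-1}q^{s-1/2}\bigr)&\text{if }j=0,\\[2pt]
\tau(\theta)^n\prod_{i=1}^n\bigl(\beta_{n+i}^{-1}q^{s-1/2}\bigr)^{j}&\text{if }j\geq1.
\end{cases}
\]
\end{Cor}
\begin{proof}
By Proposition \ref{local} we have $E(\Theta,\chi,z)=\ell(\rho)\prod_{i>n}\gamma(\xi_i\chi,z)^{-1}$.
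Insert \eqref{tate} and divide by $\prod_{i=1}^{2n}L(\xi_i\chi,z)$.
\end{proof}
This agrees with the theorem in Section 2.4 of \cite{Ge}.
(Its exponent $(n-n^2)/2$ is reproduced with the opposite sign in Section 3.2 of the arXiv version.)

\subsection{Rational test vectors}
Now let the place be prime to $p$.
The following rationality property is known; compare \cite[\S3.9]{GR} and \cite{JST}.

\begin{Lem}\label{tame}
There are $\varphi,\varphi'\in V$ such that $\zeta(\varphi,\chi,z)=L(V\otimes\chi,z)$ and $\zeta(\varphi',\chi,z)=1$ for all unramified $\chi$.
If $V$ has a model $V_\cE$ over a number field $\cE$ containing the values of $\eta$, both can be chosen to be complex multiples of vectors in $V_\cE$.
\end{Lem}
\begin{proof}
Any $\varphi\in V$ is fixed by $u(X)$ for small $X$, and then $\lambda((g,1)\varphi)=\psi(\tr gX)\lambda((g,1)\varphi)$.
So this function of $g$ has bounded support in $M_n(F)$.
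With $T=\chi(\varpi)q^{1/2-z}$, the zeta integral is thus a series $\zeta(\varphi)\in\C((T))$.
Each coefficient is the integral of a locally constant function over a compact set, hence a finite sum with rational weights.
Write $L(V\otimes\chi,z)=Q(T)^{-1}$, where $Q$ is a polynomial with $Q(0)=1$.
Translating $\varphi$ by $(g,1)$ multiplies $\zeta(\varphi)$ by $T^{-\ord(\det g)}$.
So (S2) gives $\zeta(V)=Q^{-1}\C[T^{\pm1}]$, which proves the first claim.

Let $\sigma\in\operatorname{Aut}(\C/\cE)$ act on $V=V_\cE\otimes\C$.
We have $\sigma\circ\psi=\psi(a\,\cdot)$ for some $a\in\cO^*$.
By (S1) there is a scalar $c_\sigma$ with $\sigma\circ\lambda\circ\sigma^{-1}=c_\sigma\,\lambda\circ(a,1)$.
Hence $\sigma\circ\zeta\circ\sigma^{-1}=c_\sigma\zeta$.
Rescale $\lambda$ so that some series in $\zeta(V_\cE)$ has a coefficient equal to $1$.
Then $c_\sigma=1$ for all $\sigma$.
It follows that $\zeta(V_\cE)\subset\cE((T))$ and that $\zeta(V)$ is stable under all $\sigma$, so $Q\in\cE[T]$.
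Applying an $\cE$-linear retraction $\C\to\cE$ to preimages of $Q^{-1}$ and $1$ gives preimages in $V_\cE$.
\end{proof}

\section{The global distribution}
We return to global notation.
Fix stabilizations $\Theta_\p=(\pi_\p,\rho_\p,\vartheta_\p)$ for all $\p\mid p$ and a finite set $\Sigma$ of finite places prime to $p$.
Put $\alpha=\prod_{\p\mid p}\alpha_\p$, and choose $m_0\geq1$ such that $1\times K_\p^{(m_0)}$ fixes $\rho_\p$ for all $\p\mid p$.

\begin{Def}
For $s\in\C$ let $\mu_s$ be the unique distribution on $\cG_p$ that satisfies \eqref{def} for all finite order characters $\chi$.
\end{Def}
This makes sense because the right side of \eqref{def} is entire in $s$.

Define a vector $\varphi=\otimes_{v\nmid\infty}\varphi_v$ in $V^\infty=\otimes_{v\nmid\infty}V_v$ as follows.
At $\p\mid p$ take $\varphi_{\Theta_\p}$.
At $v\in\Sigma$ take a vector with zeta integral $1$.
At the other places take a vector whose zeta integral is the $L$-factor, spherical for almost all $v$.
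Write $\zeta_\infty$ for the product of the Archimedean zeta integrals, extended linearly to $V_\infty=\otimes_{v\mid\infty}V_v$.

\begin{Pro}[Interpolation property]\label{interpol}
Let $\varphi_\infty\in V_\infty$ and $\Phi=\varphi_\infty\otimes\varphi$.
If $f$ has level $m\geq m_0$ and sign $\varepsilon$, then
\[
\alpha^{-m}p^{mdn^2}\,\Psi(g_m\Phi,f,s+1/2)=c_0\,\zeta_\infty(\varphi_\infty,\varepsilon,s+1/2)\,\mu_s(f)
\]
as meromorphic functions of $s$.
\end{Pro}
\begin{proof}
We may assume that $f$ is a character and that $\operatorname{Re}s$ is large.
Apply (S3), Proposition \ref{local} and the equality $\prod_{\p\mid p}|p|_\p^{-1}=p^d$.
\end{proof}

\begin{Rem}
By \eqref{translate} the left side is, up to a non-zero constant, the distribution defined in Section 3.2 of \cite{Ge}.
So that distribution is obtained from $\mu_s$ by multiplying each sign component by a constant.
Such constants, for instance the Archimedean $L$-factor at a critical point, only change the periods $\Omega^\varepsilon$ below.
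\end{Rem}

\section{Boundedness of the distribution}
\subsection{Cohomological cuspidal representations}\label{cohom}
Let $K_\infty=Z(F_\infty)\prod_{v\mid\infty}\mathrm O(2n)$ and $C_\infty=K_\infty\cap H(F_\infty)$.
Let $\mathfrak g,\mathfrak k,\mathfrak h,\mathfrak c$ be the complexified Lie algebras of $G(F_\infty)$, $K_\infty$, $H(F_\infty)$, $C_\infty$.
Put $t=\dim\mathfrak h/\mathfrak c=d(n^2+n-1)$ and fix a real generator $D$ of $\bigwedge^t\mathfrak h/\mathfrak c$.
It defines an invariant volume form on $H(F_\infty)/C_\infty^\circ$.

From now on $V$ is cohomological.
That is, $\HH^\bullet(\mathfrak g,K_\infty^\circ;V_\infty\otimes V_\al^\vee)\neq0$ for an irreducible algebraic representation $V_\al$ of $\Res_{F/\Q}G$.
Its highest weight $(k_{v,1}\geq\dots\geq k_{v,2n})_{v\mid\infty}$ satisfies $k_{v,i}+k_{v,2n+1-i}=w$ for a single integer $w$ \cite[Lemme 4.9]{Cl}.
Comparing central characters gives $\eta_v(x)=x^w$ for real $v$ and $x>0$.
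We put
\[
e_\al=\sum_{v\mid\infty}(k_{v,1}+\dots+k_{v,n}).
\]
We fix a critical point $s+1/2$, which means that $s\in\Z$ and $-k_{v,n}\leq s\leq-k_{v,n+1}$ for all $v\mid\infty$.
Then there is a unique line in $V_\al$ on which $\Res_{F/\Q}H$ acts by
\[
\nu(h_1,h_2)=\mathrm N_{F/\Q}\bigl((\det h_1)^{-s}(\det h_2)^{s+w}\bigr);
\]
see \cite[Propositions 6.1.1 and 6.3.1]{GR}.

Let $\cE\subset\overline\Q$ be a number field over which $V_\al$, the $V_v$ and $\eta_v$ for finite $v$, and the $\Theta_\p$ are defined.
The field $\cE'$ in Section 4.6 of \cite{Ge} is such a field.
We now write $V_\al$ for the model over $\cE$ and fix a generator $x_s\in V_\al$ of the line above.
Let $\cR$ be the valuation ring of $(\cE,\ord_p)$, and let $R\subset E$ be the completions of $\cR\subset\cE$.

We use compact open subgroups $K=K^pK_p$ of $G(\A^\infty)$ with $K_p=1+p^rM_{2n}(\cO_p)$ and $r\geq2$.
They satisfy
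\begin{equation}\label{neat}
G(F)\cap gKK_\infty^\circ g^{-1}\subset Z(F)\quad\text{for all }g\in G(\A).
\end{equation}
Indeed, this group has discrete and relatively compact image in $\PGL_{2n}(\A)$, and the image of $K_p$ in the adjoint group is torsion-free.
Its elements are units congruent to $1$ modulo $p^2$, so they have norm $1$ and act trivially on $V_\al$.
Therefore $Y_K=G(F)\backslash G(\A)/KK_\infty^\circ$ is a manifold, and the $G(F)$-module $V_\al$ defines a local system $\mathcal V$ on it.
The group $G(\A^\infty)\times\pi_0(K_\infty)$ acts on the $\cE$-vector space
\[
\mathcal H=\varinjlim_K\HH^t_c(Y_K,\mathcal V^\vee).
\]

A cocycle $\omega\in\Hom_{K^\circ_\infty}(\bigwedge^t\mathfrak g/\mathfrak k,V_\infty\otimes V_\al^\vee)$ and a $K$-fixed vector $\varphi\in V^\infty$ define a closed $t$-form $\ES_\omega(\varphi)$ on $Y_K$ with values in $\mathcal V^\vee\otimes\C$.
Its value at $g$ on the left translate of $Y\in\bigwedge^t\mathfrak g/\mathfrak k$ is $g_\infty\cdot(\omega(Y)\otimes\varphi)(g)$.
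We quote three facts about this Eichler--Shimura map.
\begin{enumerate}[(C1)]
\item The form $\ES_\omega(\varphi)$ is fast decreasing, so it has a class in compactly supported cohomology \cite[\S5]{Bo}.
The resulting map $(\omega,\varphi)\mapsto[\ES_\omega(\varphi)]\in\mathcal H\otimes\C$ is equivariant for $\pi_0(K_\infty)\times G(\A^\infty)$.
For $g\in G(\A^\infty)$ the map
\[
\iota\colon X=H(F)\backslash H(\A)/(H(\A^\infty)\cap gKg^{-1})C_\infty^\circ\longrightarrow Y_K,\qquad h\longmapsto hg,
\]
is proper \cite[Lemma 2.7]{Ash}.
If $y$ is a flat section of $\iota^*\mathcal V$, then $\int_X\langle\iota^*\ES_\omega(\varphi),y\rangle$ is the value of $\langle\iota^*[\ES_\omega(\varphi)],y\rangle\in\HH^t_c(X,\C)$ on the fundamental class (cf.~\cite[\S6]{GR}).
\item The space of $G(\A^\infty)$-maps from $V^\infty$ to any one $\pi_0(K_\infty)$-eigenspace of $\mathcal H\otimes\C$ has dimension one.
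This is multiplicity one in the top cuspidal degree; it rests on \cite{Cl}, \cite{Fr} and \cite{JS}.
See \cite[\S3.4]{GR} and \cite[\S2]{BDW}.
\item For each sign $\varepsilon$ there is a cocycle $\omega$ that is an eigenvector for $\pi_0(K_\infty)$ and for which $\varphi_\infty=\langle\omega(D),x_s\rangle$ satisfies $\zeta_\infty(\varphi_\infty,\varepsilon,s+1/2)\in\C^*$.
This is Sun's non-vanishing theorem \cite[\S1.3]{Sun}.
\end{enumerate}

\subsection{Rationality and integrality}\label{proof}
Both properties follow from one estimate, which does not require ordinarity.

\begin{Thm}\label{main}
For each sign $\varepsilon$ there is $\Omega^\varepsilon\in\C^*$ such that
\[
\mu_s(f)\in(\alpha p^{e_\al})^{-m}\,\cR\,\Omega^\varepsilon
\]
for all $m\geq m_0$ and all $\cR$-valued functions $f$ of level $m$ and sign $\varepsilon$.
\end{Thm}
\begin{proof}
Choose $\omega$ and $\varphi_\infty$ as in (C3), and put $\Phi=\varphi_\infty\otimes\varphi$.

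\smallskip
\emph{Step 1: the lattice.}
The element $(p,1)$ acts diagonalizably on $V_\al$.
Its eigenvalues are of the form $p^j$ with $j\leq e_\al$, because the cocharacter $x\mapsto(x,1)$ is dominant.
Write $u(1)x_s=\sum_jy_j$ accordingly, and choose an $R$-lattice $\Lambda\subset V_\al\otimes E$ that contains all $y_j$.
Then
\begin{equation}\label{bound}
p^{me_\al}g_m^{-1}x_s=\sum_jp^{m(e_\al-j)}y_j\in\Lambda\quad\text{for all }m\geq0 .
\end{equation}

\smallskip
\emph{Step 2: the class.}
The vectors $\varphi_{\Theta_\p}$ are $\cE$-rational by their definition.
By Lemma \ref{tame} we may assume, after rescaling the local models, that $\varphi$ lies in an $\cE$-model $V_\cE^\infty$ of $V^\infty$.
This model is a cyclic $G(\A^\infty)$-module, so $\Hom_{G(\A^\infty)}(V_\cE^\infty,-)$ commutes with extension of scalars.
Hence (C2) shows that $[\ES_\omega(\cdot)]$ is a complex multiple of an $\cE$-rational map.
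So $\Omega^{-1}[\ES_\omega(\varphi)]\in\mathcal H$ for some $\Omega\in\C^*$.

Fix $K$ so small that it fixes $\varphi$, that this class comes from $Y_K$, that $K_p$ preserves $\Lambda$, and that $\eta(\det h_2)=1$ on $H(\A^\infty)\cap K$.
The $\cR$-lattices $V_\al\cap g_p\Lambda$, for $g\in G(\A)$ with component $g_p\in G(F_p)$, form a local system $\mathcal L\subset\mathcal V$ on $Y_K$.
We have $\mathcal V^\vee=\mathcal L^\vee[1/p]$, and compactly supported cohomology commutes with direct limits.
After multiplying $\Omega$ by a power of $p$, we may therefore assume that
\begin{equation}\label{class}
\Omega^{-1}[\ES_\omega(\varphi)]\ \text{ lies in the image of }\ \HH^t_c(Y_K,\mathcal L^\vee).
\end{equation}
None of these choices depends on $m$ or $f$.

\smallskip
\emph{Step 3: the cycles.}
For $m\geq0$ put $C_m=H(\A^\infty)\cap g_mKg_m^{-1}$.
Let $\iota_m\colon X_m\to Y_K$ be the map of (C1) for $g=g_m$.
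The identity
\[
g_m^{-1}(h_1,h_2)g_m=\begin{pmatrix}h_1&p^{-m}(h_2-h_1)\\0&h_2\end{pmatrix}
\]
in $G(F_p)$ shows that $C_0=H(\A^\infty)\cap K$, and that $C_m$ is the subgroup of $C_0$ defined by $h_1\equiv h_2\bmod p^{m+r}$.
This subgroup has index $p^{mdn^2}$ and contains $C_0\cap Z(\A^\infty)$.
By \eqref{neat}, $X_m\to X_0$ is thus a covering of degree $p^{mdn^2}$.
The group $Z(\A)$ acts on $X_0$ through a finite quotient, and $C_0C^\circ_\infty$ is compact modulo $Z(\A)$.
So there is a constant $c_1\neq0$, independent of $m$, such that
\begin{equation}\label{volume}
\int_{X_m}\phi=c_1\,p^{mdn^2}\int_{Z(\A)H(F)\backslash H(\A)}\phi(h)\,dh
\end{equation}
for every integrable $Z(\A)$-invariant function $\phi$ on $X_m$.

Consider the character
\[
\kappa(h)=|{\dc(h)}|^s\,\eta(\det h_2)^{-1}\,\nu(h_\infty)
\]
of $H(\A)$.
It is trivial on $H(F_\infty)^\circ C_0$, takes values in $\cE^*$ and equals $\nu$ on $H(F)$.
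Hence the continuous $E^*$-valued character $\kappa(h)\nu(h_p)^{-1}$ factors, via the two determinants, through the compact quotient $(F^*(F_\infty^*)^\circ\backslash\A^*)^2$.
So its values lie in $R^*$.

Since $f$ has level $m$, the function $f\circ\dc$ is $C_m$-invariant.
Therefore
\[
y(h)=p^{me_\al}f(\dc(h))\,\kappa(h)\,x_s
\]
is a flat section of $\iota_m^*\mathcal V$.
It is a section of $\iota_m^*\mathcal L$, because by \eqref{bound}
\[
(h_pg_m)^{-1}y(h)=f(\dc(h))\cdot\kappa(h)\nu(h_p)^{-1}\cdot p^{me_\al}g_m^{-1}x_s\in\Lambda .
\]

\smallskip
\emph{Step 4: the period.}
Put $I=\int_{X_m}\langle\iota_m^*\ES_\omega(\varphi),y\rangle$.
By (C1) and \eqref{class}, the number $\Omega^{-1}I$ is the value of a class in $\HH_c^t(X_m,\cR)$ on the fundamental class.
So $I\in\cR\Omega$.
On the other hand, the value of the integrand at $h$ on the translate of $D$ is
\[
\bigl\langle h_\infty\cdot(\omega(D)\otimes\varphi)(hg_m),\,y(h)\bigr\rangle
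=p^{me_\al}\,\Phi(hg_m)f(\dc(h))\,|{\dc(h)}|^s\eta(\det h_2)^{-1}.
\]
By \eqref{volume} and Proposition \ref{interpol} we obtain
\begin{align*}
I&=c_1\,p^{me_\al}p^{mdn^2}\,\Psi(g_m\Phi,f,s+1/2)\\
&=c_0c_1\,\zeta_\infty(\varphi_\infty,\varepsilon,s+1/2)\cdot(\alpha p^{e_\al})^m\mu_s(f).
\end{align*}
The theorem follows with $\Omega^\varepsilon=\Omega/\bigl(c_0c_1\zeta_\infty(\varphi_\infty,\varepsilon,s+1/2)\bigr)$.
\end{proof}

\begin{Cor}[Rationality]\label{rational}
On $\cE$-valued functions, $\mu_s$ takes values in the finite-dimensional $\cE$-vector space $\sum_\varepsilon\cE\Omega^\varepsilon$.
For every finite order character $\chi$ of $\cG_p$ we have $\mu_s(\chi)\in\cE(\chi)\Omega^{\chi_\infty}$.
\end{Cor}
\begin{proof}
By Theorem \ref{main}, $\cE$-valued functions of sign $\varepsilon$ are sent to $\cE\Omega^\varepsilon$.
Every $\cE$-valued function is a sum of such functions.
The coordinates of $\chi$ in a basis of $\cE(\chi)$ over $\cE$ are such functions, with $\varepsilon=\chi_\infty$.
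\end{proof}

Each real place $v$ induces a place above $p$ through the fixed embeddings of $\overline\Q$.
The stabilization $\Theta_\p$ is \emph{weakly ordinary} if
\[
\ord_p(\alpha_\p)+\sum_{v\text{ induces }\p}(k_{v,1}+\dots+k_{v,n})\leq0 .
\]
In \cite{Ge} the condition is written with a uniformizer in place of $p$.
That divides the left side by the ramification index of $\p$, since smooth characters have finite order on units.
So the two conditions agree.

\begin{Cor}[Integrality]\label{integral}
If all $\Theta_\p$ are weakly ordinary, then $\mu_s$ is a $p$-adic measure.
\end{Cor}
\begin{proof}
Summing over $\p$ gives $(\alpha p^{e_\al})^{-1}\in\cR$.
If $f$ is $\Z$-valued, so are the sign components of $2^df$.
By Theorem \ref{main}, $\mu_s(f)$ lies in the finitely generated $\cR$-module $2^{-d}\sum_\varepsilon\cR\Omega^\varepsilon$.
\end{proof}
In this case $\mu_s$ extends to continuous $p$-adic functions.
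Its values on powers of the cyclotomic character give the $p$-adic $L$-function in the usual way.

\section{An example}
Let $F=\Q$.
Consider a $p$-ordinary newform of weight $k\geq2$ and level prime to $p$, without complex multiplication.
Let $W$ be its automorphic representation, normalized to have highest weight $(0,2-k)$.
Then $W_p$ is the unnormalized induction of unramified characters $(\chi_1,\chi_2)$ with $\ord_p\chi_1(p)=k-2$ and $\ord_p\chi_2(p)=0$.

The representation $V=\Sym^3W$ is cuspidal \cite{KS}.
It is cohomological of weight $(2-k)\cdot(0,1,2,3)$ and has a Shalika model with $\eta_p=(\chi_1\chi_2)^3$ \cite[\S8]{GR}.
In the notation of Section \ref{nearly}, take $\xi_i=\chi_1^{4-i}\chi_2^{i-1}|\cdot|^{i-5/2}$.
Then $\alpha=\chi_1(p)\chi_2(p)^5$ has valuation $k-2=-e_\al$, so the stabilization is weakly ordinary.
Moreover $(\xi_1\xi_2\eta_p^{-1})(p)$ has valuation $2k-2\neq0$, so Lemma \ref{nonzero} applies.
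We obtain a $p$-adic measure with the Euler factors of Corollary \ref{spherical} at every critical point, with no condition relating $k$ and $p$.
This case is also covered by \cite{DJR} together with \cite{BDW}.

\end{document}
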